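\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AQ}{\mathbb{A}_{\mathbb{Q}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\title[Non-vanishing of twists and the abscissa $1-2/n$]{Non-vanishing of twists of $\GL_n(\AQ)$ $L$-functions and the abscissa $1-2/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n(\AQ)$ with $n\ge5$. We prove that almost all Dirichlet twists of $L(s,\pi)$ are non-zero at any given point of the closed half-plane $\Re s\ge 1-2/n$. For $n=4$ the boundary of this half-plane is the critical line, which was treated by Radziwi\l\l\ and Yang.

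We then show that in large degree the Euler product, the Rankin--Selberg bound and the functional equations of the twists imply nothing more. Given $s_0$ with $\frac12\le\Re s_0<1-2/n$, we construct an Euler product with these properties whose twists all vanish at $s_0$. For $s_0=\frac12$ it satisfies the Ramanujan conjecture. The construction requires a zero-free half-plane $\Re s>\Theta$ for Dirichlet $L$-functions, as announced in 2026, and $n>4/(1-\Theta)$.
\end{abstract}
\maketitle

In what follows all cuspidal representations are unitary, and all $L$-functions have their central point at $s=\frac12$. Our first result holds in every rank beyond four.

\begin{theorem}\label{thm:nonvanishing}
Let $n\ge5$, let $\pi$ be a cuspidal automorphic representation of $\GL_n(\AQ)$ and let $f\ge1$. Fix $s$ with $\Re s\ge1-\frac2n$. Then
$$L(s,\pi\otimes\chi)\neq0$$
for a set of density one among the primitive even (resp.\ odd) Dirichlet characters $\chi$ of conductor coprime to $f$.
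\end{theorem}

One expects a non-vanishing twist at every point of the half-plane $\Re s\ge\frac12$. For $n=2$ this goes back to Shimura \cite{Shi77} and Rohrlich \cite{Roh89}. For general $n$, Barthel and Ramakrishnan \cite{BR94} obtained the range $\Re s>1-\frac1n$. Luo \cite{Luo05} settled $n=3$ and obtained $\Re s>1-\frac2n$ for $n\ge4$. On the line $\Re s=1-\frac2n$ the large sieve gives an error term as large as the main term. Radziwi\l\l\ and Yang \cite{RY23} reached this line for $n=4$; see also \cite{LLL26} for an isobaric case. Theorem \ref{thm:nonvanishing} reaches it for all larger $n$. Its proof is simpler than theirs, since for $n\ge5$ the approximate functional equation is much longer than the size of the family.

The central point for $n\ge5$ remains open, and we do not settle it here. It is known for certain cohomological representations, by $p$-adic methods \cite{DJR20}. Radziwi\l\l\ and Yang describe their theorem as lying at the limit of what analytic methods can do. Our main result, Theorem \ref{thm:optimal}, determines such a limit exactly in large degree.

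\subsection{Optimality}
By an \emph{Euler product of degree $n$} we mean a choice of complex numbers $\alpha_1(p),\dots,\alpha_n(p)$ for each prime $p$. We attach to it
$$L(s,\chi)=\prod_p\prod_{j=1}^n\Big(1-\frac{\alpha_j(p)\chi(p)}{p^s}\Big)^{-1}=\sum_{m\ge1}\frac{\lambda(m)\chi(m)}{m^s},\qquad a(p^k)=\sum_{j=1}^n\alpha_j(p)^k.$$
We call it \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] There is $\vartheta<\frac12$ such that $|\alpha_j(p)|\le p^{\vartheta}$ for all $p$ and $j$.
\item[(A2)] We have $\sum_{p^k\le x}|a(p^k)|^2\log p\ll x$.
\item[(A3)] There are a level $N\ge1$, a character $\omega$ modulo $N$, and for $\fa\in\{0,1\}$ a number $c_\fa$ of modulus one and a factor $\gamma_\fa(s)=\prod_{j\le n}\Gamma_{\mathbb R}(s+\mu_{j,\fa})$ with $\Re\mu_{j,\fa}>-\frac12$, with the following property. For every primitive $\chi$ modulo $q$ with $(q,N)=1$ and $\chi(-1)=(-1)^\fa$, the function
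$$\Lambda(s,\chi)=(Nq^n)^{s/2}\gamma_\fa(s)L(s,\chi)$$
is entire and bounded in vertical strips, and
\begin{equation}\label{eq:fe}
\Lambda(s,\chi)=\varepsilon_\chi\overline{\Lambda(1-\bar s,\chi)},\qquad \varepsilon_\chi=c_\fa\,\omega(q)\chi(N)\Big(\frac{\tau(\chi)}{\sqrt q}\Big)^n .
\end{equation}
\end{itemize}
Cuspidal $L$-functions of degree at least two are admissible (Lemma \ref{le:cusp}). This is all that the proof of Theorem \ref{thm:nonvanishing} uses.

\begin{theorem}\label{thm:optimal}
Let $\frac12\le\Theta<1$ be such that no Dirichlet $L$-function has a zero with $\Re s>\Theta$. Let $n>4/(1-\Theta)$, let $\frac12\le\Re s_0<1-\frac2n$ and let $\varepsilon>0$. Then there is an admissible Euler product of degree $n$ such that
$$L(s_0,\chi)=0$$
for every primitive $\chi$ of conductor coprime to the level. Moreover:
\begin{enumerate}
\item none of these twists has a zero with $\Re s\ge\Re s_0+\varepsilon$;
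\item $\sum_{p^k\le x}|a(p^k)|^2\log p=(1+o(1))x$;
\item $\gamma_\fa(s)=\Gamma_{\mathbb R}(s+\fa)^n$, the character $\omega$ is principal, and $\alpha_1(p)\cdots\alpha_n(p)=1$ for all $p$;
\item if $\Re s_0<1-\frac4n$, in particular if $s_0=\frac12$, then $|\alpha_j(p)|=1$ for all $p$ and $j$.
\end{enumerate}
\end{theorem}

The value $\Theta=\frac78$ is the main theorem of \cite{Ope26}, and it gives Theorem \ref{thm:optimal} for $n\ge33$. The value $\Theta=\frac12$ has since been announced (see \cite{Liu26}), and it gives $n\ge9$. Both sources are preprints, so we have kept $\Theta$ as an explicit hypothesis. We use nothing else from them. The construction does not cover $5\le n\le8$.

\begin{corollary}\label{cor:exact}
Let $\Theta$ and $n$ be as in Theorem \ref{thm:optimal} and let $\Re s_0\ge\frac12$. Every admissible Euler product of degree $n$ has a primitive twist, of conductor coprime to the level, that is non-zero at $s_0$, if and only if $\Re s_0\ge1-\frac2n$.
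\end{corollary}

In these degrees, any further progress must therefore use more about $\pi$, for instance its twists by forms of higher rank. At the central point this remains so even if one is granted the Ramanujan conjecture, the Rankin--Selberg asymptotic, and a zero-free half-plane $\Re s\ge\frac12+\varepsilon$ for all twists.

The construction has two antecedents. Hecke \cite{Hec36} observed that a functional equation can have an infinite-dimensional space of Dirichlet series solutions. Seip \cite{Sei20} and Bochkov--Romanov \cite{BR22} prescribed the zeros of Euler products with no functional equation, by adjusting the coefficients at primes. Here we need an Euler product, infinitely many exact functional equations and a common zero at the same time.

\subsection{Quantitative non-vanishing}
Theorem \ref{thm:nonvanishing} and the ``if'' part of Corollary \ref{cor:exact} follow from an unconditional zero-density estimate.

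\begin{theorem}\label{thm:main}
Fix an admissible Euler product of degree $n\ge5$ and level $N$, and fix $T,\varepsilon>0$. The number of primitive $\chi$ of conductor $q\le Q$ with $(q,N)=1$ for which $L(s,\chi)$ has a zero with $\Re s\ge1-\frac2n$ and $|\Im s|\le T$ is
$$\ll\frac{Q^2}{(\log Q)^{2-\varepsilon}}.$$
\end{theorem}

Indeed there are $\gg Q^2$ primitive characters of either parity whose conductor is at most $Q$ and coprime to $fN$. Since the exceptional set has density zero, Theorem \ref{thm:nonvanishing} holds simultaneously for any finite set of representations of $\GL_n(\AQ)$.

The logarithmic saving is similar in spirit to the weak subconvexity of \cite{Sou10,ST19}. As in \cite{RY23}, we obtain it by separating the small prime factors of an integer from the large ones.

\subsection{Notation}
We write $s=\sigma+it$ and $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, and $\tau(\chi)$ is the Gauss sum. An integer is \emph{$z$-smooth} if all its prime factors are at most $z$, and \emph{$z$-rough} if none of them is. The letter $C$ denotes a constant that may change from line to line.

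In the proof of Theorem \ref{thm:main}, constants may depend on the Euler product, $T$ and $\varepsilon$. In the proof of Theorem \ref{thm:optimal}, they may depend on $n,\Theta,s_0$ and the parameters $\beta,\eta$ chosen below. They do not depend on $N$ or $\chi$.

\section{Organization of the paper and deduction of Theorems \ref{thm:optimal} and \ref{thm:main}}

We state three Propositions here and deduce the two theorems from them. The first is used for Theorem \ref{thm:main}, together with the standard estimates of Section \ref{se:prelim}. The other two are used for Theorem \ref{thm:optimal}. The Propositions are proved in Sections \ref{se:log}--\ref{se:fe}.

\subsection{Deduction of Theorem \ref{thm:main}}
Fix a parity $\fa$ and write $\gamma=\gamma_\fa$. Let $Q$ be large. Let $\cF$ be the set of primitive characters of parity $\fa$ whose conductor lies in $[Q,2Q)$ and is coprime to $N$. It suffices to count the exceptional characters in $\cF$. Put
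$$\|F\|_2=\Big(\frac1{Q^2}\sum_{\chi\in\cF}|F(\chi)|^2\Big)^{1/2},$$
and define
$$W(u)=\frac1{2\pi i}\int_{(2)}\gamma(s)u^{-s}\,ds,\qquad S(x)=S(x,\chi)=\sum_m\lambda(m)\chi(m)W\Big(\frac mx\Big).$$
Since $\gamma$ is holomorphic for $\sigma\ge\frac12$, we have $W(u)\ll_A u^{-A}$ for every $A\ge\frac12$. For $x\ge Q^2$ the large sieve bounds $\|S(x)\|_2$ by about $x/Q$. The first Proposition saves almost a full logarithm over this.

\begin{proposition}\label{prop:log}
There is a set $\cG\subset\cF$ with $|\cF\setminus\cG|\ll Q^2(\log Q)^{-2}$ such that, for $Q^{9/4}\le x\le Q^n$,
$$\|\mathbf 1_{\cG}S(x)\|_2\ll\frac xQ\cdot\frac{(\log\log Q)^C}{\log Q}.$$
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main} from Proposition \ref{prop:log}]
Let $\sigma_n=1-\frac2n\ge\frac35$. By (A1) and (A2) the Euler product converges absolutely for $\sigma>1$. So we need only consider the rectangle $\cR$ given by $\sigma_n\le\sigma\le1$ and $|t|\le T$.

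Let $k=\lceil1/\varepsilon\rceil$ and $Y=Q^{1/k}$. Let $L_Y(s,\chi)$ and $M_Y(s,\chi)$ be the Dirichlet series of $L(s,\chi)$ and $1/L(s,\chi)$ truncated to $m\le Y$. By Lemma \ref{le:majorant}, Lemma \ref{le:sieve}, Cauchy--Schwarz and the divisor bound, for $\sigma\ge\frac{11}{20}$,
$$\|L_YM_Y-1\|_2^2\ll\sum_{m>Y}\frac{d(m)(r*r)(m)}{m^{11/10}}\ll Y^{-1/20},\qquad \|M_Y^k\|_2^2\ll\sum_m\frac{d_k(m)r^{*k}(m)}{m^{11/10}}\ll1 .$$
Applying the sub-mean value inequality on discs of radius $\frac1{20}$ gives
\begin{equation}\label{eq:moll}
\big\|\sup_{\cR}|L_YM_Y-1|\big\|_2^2\ll Y^{-1/20},\qquad\big\|\sup_{\cR}|M_Y|^k\big\|_2\ll1 .
\end{equation}

Next we compare $L$ with $L_Y$. Put $\mathfrak q=Nq^n$. Shifting the contour in the Mellin integral for $S(x)$ and using \eqref{eq:fe} gives $S(x)=\varepsilon_\chi x\mathfrak q^{-1/2}\overline{S(\mathfrak q/x)}$. Split $S=S^{\le}+S^{>}$ according as $m\le Y$ or $m>Y$. Then for $s\in\cR$,
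\begin{align*}
\gamma(s)(L-L_Y)(s,\chi)={}&\int_0^{\sqrt{\mathfrak q}}S^{>}(x)x^{-s}\frac{dx}x-\int_{\sqrt{\mathfrak q}}^\infty S^{\le}(x)x^{-s}\frac{dx}x\\
&+\varepsilon_\chi\mathfrak q^{1/2-s}\int_0^{\sqrt{\mathfrak q}}\overline{S(x)}x^{s-1}\frac{dx}x .
\end{align*}
Let $X=\sqrt{NQ^n}$ and $X'=2^{n/2}X$, so that $X\le\sqrt{\mathfrak q}\le X'$. The quantity $\mathfrak q^{1/2-\sigma}x^{\sigma-1}$ decreases with $\sigma$ when $x\le\mathfrak q$. Hence $\sup_{\cR}|L-L_Y|\ll V$, where
\begin{align*}
V={}&\int_0^{X'}|S^{>}(x)|(x^{-\sigma_n}+x^{-1})\frac{dx}x+\int_X^\infty|S^{\le}(x)|x^{-\sigma_n}\frac{dx}x\\
&+X^{1-2\sigma_n}\int_0^{X'}|S(x)|x^{\sigma_n-1}\frac{dx}x .
\end{align*}

Let $\nu=\frac1{100}$. Splitting $m$ into dyadic ranges and using Lemmas \ref{le:majorant} and \ref{le:sieve}, we get
\begin{align*}
\|S^{\le}(x)\|_2&\ll x^{1/2}Y^{\nu}&&(x>0),\\
\|S^{>}(x)\|_2&\ll Y^{1/2+\nu}(x/Y)^2&&(x\le Y),\\
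\|S(x)\|_2&\ll x^2&&(x\le1),\\
\|S(x)\|_2+\|S^{>}(x)\|_2&\ll x^{1/2+\nu}+x^{1+\nu}/Q&&(x\ge1).
\end{align*}
For $x\ge Q^{9/4}$ we use Proposition \ref{prop:log} and $S^>=S-S^\le$ in place of the last bound. In the third integral of $V$ we use $X^{1-2\sigma_n}x^{\sigma_n-1}\ll x^{-\sigma_n}$ when $x\ge Y$, and $X\ge Y$ when $x\le Y$. Minkowski's inequality now gives
$$\|\mathbf 1_{\cG}V\|_2\ll Y^{1/2+\nu-\sigma_n}+Q^{\frac94(\frac2n+\nu)-1}+\frac{X^{2/n}}Q\cdot\frac{(\log\log Q)^C}{\log Q}\ll\frac{(\log\log Q)^C}{\log Q}.$$
The last step uses $n\ge5$ and $X^{2/n}\ll Q$.

Suppose that $\chi\in\cG$ and $L(s,\chi)=0$ for some $s\in\cR$. Then $1\le|L_YM_Y-1|+|M_Y||L-L_Y|$ at this point. So at least one of the following holds:
$$\sup_{\cR}|L_YM_Y-1|\ge\tfrac12,\qquad\sup_{\cR}|M_Y|\ge(\log Q)^\varepsilon,\qquad V\gg(\log Q)^{-\varepsilon}.$$
By \eqref{eq:moll} and the bound for $V$, each holds for $\ll Q^2(\log Q)^{-2+3\varepsilon}$ characters in $\cG$. Renaming $\varepsilon$ completes the proof.
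\end{proof}

\subsection{Deduction of Theorem \ref{thm:optimal}}
The idea is that characters of conductor about $Q$ impose about $Q^2$ conditions on the primes in each dyadic range beyond $Q^{n/2}$, and there are many more primes than conditions. We correct the primes repeatedly, and the corrections converge when the level is large.

Write $\sigma_0=\Re s_0$, and note that $n\ge9$. Choose $\beta>\sigma_0$ and $0<\eta<\frac1{100}$ such that
\begin{equation}\label{eq:params}
\beta+\eta<\sigma_0+\varepsilon,\qquad\beta+\tfrac2n+2\eta<1,\qquad\tfrac4n+4\eta<1-\Theta .
\end{equation}
If $\sigma_0<1-\frac4n$, we also require $\beta+\frac4n+3\eta<1$. Set
$$b_0=\beta+\tfrac2n+2\eta,\quad b_1=\beta+\tfrac4n+2\eta,\quad b_2=b_1+2\eta,\quad\theta=\max(0,b_1-1+\eta).$$
Then
\begin{equation}\label{eq:params2}
b_0<1,\qquad1+\beta-b_2>\Theta,\qquad\theta<\tfrac14,\qquad\beta-\theta>\tfrac12,
\end{equation}
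and $\theta=0$ if $\sigma_0<1-\frac4n$.

Let $N$ be a large prime. Let $\cX$ be the set of primitive characters of conductor coprime to $N$, including the trivial character. For $\chi\in\cX$ of conductor $q$ and parity $\fa$, put
$$\fc=q(2+|t|),\qquad\gamma(s,\chi)=(Nq^n)^{s/2}\Gamma_{\mathbb R}(s+\fa)^n,\qquad\varepsilon_\chi=\chi(N)\Big(\frac{\tau(\chi)}{i^\fa\sqrt q}\Big)^n.$$
We call a function \emph{regular} on a closed strip if it is continuous there and holomorphic in the interior. Let $\cB$ be the Banach space of families $h=(h_\chi)_{\chi\in\cX}$ of regular functions on $b_1\le\sigma\le b_2$ for which
$$\|h\|_{\cB}=\sup_{\chi,s}|h_\chi(s)|\,\fc^{2+\eta}<\infty .$$

The second Proposition realizes any small $h$ inside the logarithm of an Euler product. The remainder continues much further to the left.

\begin{proposition}\label{prop:primes}
There are constants $\delta,C_0>0$ with the following property. To each $h\in\cB$ with $\|h\|_{\cB}\le\delta$ one can attach an Euler product $L_h$ of degree $n$, and functions $E_h(s,\chi)$ regular on $\beta\le\sigma\le b_2$, such that:
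\begin{enumerate}
\item $L_h$ satisfies {\rm(A1)} and $\alpha_1(p)\cdots\alpha_n(p)=1$. If $\theta=0$ then $|\alpha_j(p)|=1$.
\item $L_h(s,\chi)$ continues holomorphically and without zeros to $\sigma>b_1$. It is $\ll\fc$ for $\sigma\ge b_1+\eta$. For $b_1<\sigma<b_2$,
$$L_h(s,\chi)=\exp\big(E_h(s,\chi)+h_\chi(s)\big).$$
\item $|E_h|\le\frac\eta3\log\fc+C_0$ and $|E_h-E_{h'}|\ll\|h-h'\|_{\cB}\log\fc$.
\item If the $h_\chi$ extend to regular functions on $b_0\le\sigma\le b_2$ that are $\ll\fc^{-1-\eta}$, then $\sum_{p^k\le x}|a(p^k)|^2\log p=(1+o(1))x$.
\end{enumerate}
\end{proposition}

The third Proposition changes $e^{E}$ slightly, so as to produce the functional equation and the zero. It treats one character at a time.

\begin{proposition}\label{prop:fe}
Let $\chi\in\cX$. Let $E$ be regular on $\beta\le\sigma\le b_2$ with $|E|\le\frac\eta3\log\fc+C_0$. Then one can attach to $E$ a bounded regular function $\Lambda_E$ on $1-b_2\le\sigma\le b_2$ such that
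$$\Lambda_E(s)=\varepsilon_\chi\overline{\Lambda_E(1-\bar s)},\qquad\Lambda_E(s_0)=0,$$
and such that for $\beta+\eta\le\sigma\le b_2$,
\begin{equation}\label{eq:rho}
\Lambda_E(s)=\gamma(s,\chi)e^{E(s)}\big(1+\rho_E(s)\big),\qquad\rho_E(s)\ll(N\fc^n)^{-(\sigma-\beta)/2}\fc^{\eta}.
\end{equation}
If $E'$ satisfies the same hypotheses and $|E-E'|\le\kappa\log\fc$, then $\rho_E-\rho_{E'}$ satisfies the same bound with an extra factor $\kappa$.
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:optimal} from Propositions \ref{prop:primes} and \ref{prop:fe}]
Let $\|h\|_{\cB}\le\delta$. By \eqref{eq:rho} we have $\rho_{E_h}\ll N^{-\eta/2}$ on $\beta+\eta\le\sigma\le b_2$. Take $N$ so large that $|\rho_{E_h}|\le\frac12$ there, and define
$$(\mathcal Th)_\chi(s)=\log\big(1+\rho_{E_h(\cdot,\chi)}(s)\big).$$
For $\sigma\ge b_1$ the bound in \eqref{eq:rho} is $\ll N^{-2/n}\fc^{-2-\eta}$. Hence
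$$\|\mathcal Th\|_{\cB}\ll N^{-2/n},\qquad\|\mathcal Th-\mathcal Th'\|_{\cB}\ll N^{-2/n}\|h-h'\|_{\cB}.$$
Neither $\delta$ nor the implied constants depend on $N$. So for large $N$ the map $\mathcal T$ is a contraction of the ball $\|h\|_{\cB}\le\delta$. Let $h$ be its fixed point and put $L=L_h$.

For $b_1<\sigma<b_2$ we now have
$$\gamma(s,\chi)L(s,\chi)=\gamma(s,\chi)e^{E_h}e^{h_\chi}=\gamma(s,\chi)e^{E_h}(1+\rho_{E_h})=\Lambda_{E_h}(s).$$
Thus $\gamma(s,\chi)L(s,\chi)$ continues to $\sigma>1-b_2$, vanishes at $s_0$, and satisfies \eqref{eq:fe} in the strip $1-b_2<\sigma<b_2$. By reflection it is entire. It is bounded in vertical strips by Proposition \ref{prop:primes}(2), Stirling's formula and the boundedness of $\Lambda_{E_h}$. This proves (A3) and $L(s_0,\chi)=0$.

There are no zeros with $\sigma>b_1$ by Proposition \ref{prop:primes}(2), and none with $\beta+\eta\le\sigma\le b_2$ because $|\rho_{E_h}|\le\frac12$. By \eqref{eq:params} this gives (1).

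The identity $h=\mathcal Th$ extends $h_\chi$ to $b_0\le\sigma\le b_2$, where it is $\ll\fc^{-1-\eta}$ by \eqref{eq:rho}. So Proposition \ref{prop:primes}(4) gives (2), and with it (A2). Finally (A1), (3) and (4) follow from Proposition \ref{prop:primes}(1) and our choice of $\gamma(s,\chi)$ and $\varepsilon_\chi$.
\end{proof}

\section{Coefficient bounds and the large sieve}\label{se:prelim}

\begin{lemma}\label{le:cusp}
The $L$-function of a cuspidal automorphic representation $\pi$ of $\GL_n(\AQ)$ with $n\ge2$ is admissible, with $N$ the conductor of $\pi$.
\end{lemma}
\begin{proof}
For $(q,N)=1$ we have $L(s,\pi\otimes\chi)=L(s,\chi)$. Condition (A1) and the bound $\Re\mu_{j,\fa}>-\frac12$ are in \cite{LRS99,MS04}. The rest of (A3) is due to Godement and Jacquet \cite{GJ72}; see \cite{BR94,Luo05} for the root number.

The Rankin--Selberg function $L(s,\pi\times\tilde\pi)$, with the factors at $p\mid N$ removed, has a simple pole at $s=1$ and no other zero or pole with $\sigma\ge1$ \cite{JS81,Sha81}. Its negative logarithmic derivative is $\sum_{p\nmid N}\sum_k|a(p^k)|^2(\log p)p^{-ks}$. The Wiener--Ikehara theorem gives (A2) for $p\nmid N$. The other primes contribute $O(x^{2\vartheta}\log x)$.
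\end{proof}

Now fix an admissible Euler product. Define a multiplicative function $r$ by
$$\sum_{k\ge0}r(p^k)X^k=\prod_{i,j}\big(1-\alpha_i(p)\overline{\alpha_j(p)}X\big)^{-1}=\exp\Big(\sum_{k\ge1}\frac{|a(p^k)|^2}kX^k\Big).$$
Let $\lambda^{-1}$ be the Dirichlet inverse of $\lambda$.

\begin{lemma}\label{le:majorant}
We have $|\lambda(m)|^2\le r(m)$ and $|\lambda^{-1}(m)|^2\le r(m)$. For $x\ge z\ge2$,
\begin{equation}\label{eq:rsum}
\sum_{m\le x}r(m)\ll x(\log x)^C,\qquad\sum_{\substack{m\le x\\ m\ z\text{-rough}}}r(m)\ll\frac x{\log x}\Big(\frac{\log x}{\log z}\Big)^C .
\end{equation}
If $z$ is large and $\kappa=1/\log z$, then
\begin{equation}\label{eq:rankin}
\sum_{m\ z\text{-smooth}}\frac{r(m)}{m^{1-2\kappa}}\ll(\log z)^C .
\end{equation}
\end{lemma}
\begin{proof}
By Cauchy's identity, $r(p^k)$ is the sum of $|s_\mu(\alpha_1(p),\dots,\alpha_n(p))|^2$ over the partitions $\mu$ of $k$, where $s_\mu$ is the Schur polynomial. The partitions $(k)$ and $(1,\dots,1)$ give $|\lambda(p^k)|^2$ and $|\lambda^{-1}(p^k)|^2$. This proves the first claim.

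Fix $K$ with $K(1-2\vartheta)>2$. For $\frac32\le u\le v$ we have
\begin{equation}\label{eq:mertens}
\sum_{u<p\le v}\sum_{k\ge1}\frac{|a(p^k)|^2}{kp^k}\ll1+\log\frac{\log v}{\log u}.
\end{equation}
Indeed the terms with $k>K$ contribute $O(1)$ by (A1). The other terms have $u<p^k\le v^K$, and we apply (A2) and partial summation. If $v\le z$, the same argument allows an extra factor $p^{2k\kappa}$: it is at most $e^{2K}$ for $k\le K$, and $K(1-2\vartheta-2\kappa)>1$. Exponentiating gives \eqref{eq:rankin}.

Finally, $r(m)\log m=\sum_{p^k\mid m}r(m/p^k)|a(p^k)|^2\log p$. Sum this over all $m\le x$, or over the $z$-rough $m\le x$. By (A2) and the inequality $\log(x/m)\le x/m$, in both cases
$$(\log x)\sum r(m)\ll x\sum\frac{r(m)}m .$$
Bounding the last sum by an Euler product and using \eqref{eq:mertens} gives \eqref{eq:rsum}.
\end{proof}

\begin{lemma}\label{le:sieve}
For any complex numbers $c_m$,
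\begin{equation}\label{eq:ls}
\Big\|\sum_{m\le x}c_m\chi(m)\Big\|_2^2\ll\Big(1+\frac x{Q^2}\Big)\sum_{m\le x}|c_m|^2 .
\end{equation}
If $c_m$ is supported on $z$-rough integers with $z\ge2$, then
\begin{equation}\label{eq:lsrough}
\Big\|\sum_{m\le x}c_m\chi(m)\Big\|_2^2\ll\frac{x+Q^2z^2}{Q^2\log z}\sum_{m\le x}|c_m|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $R_d(m)$ be the Ramanujan sum. Selberg's form of the large sieve (see \cite[\S4]{Bom87} or \cite[\S7.5]{IK04}) states that
$$\sum_{\substack{qd\le D\\(q,d)=1}}\frac q{\varphi(qd)}\sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \text{primitive}}}\Big|\sum_{m\le x}c_m\chi(m)R_d(m)\Big|^2\le(x+D^2)\sum_{m\le x}|c_m|^2 .$$
Taking $D=2Q$ and $d=1$ gives \eqref{eq:ls}. For \eqref{eq:lsrough} take $D=2Qz$. If $d\le z$ and $m$ is $z$-rough then $R_d(m)=\mu(d)$. It remains to note that
$$\frac q{\varphi(q)}\sum_{\substack{d\le z\\(d,q)=1}}\frac{\mu^2(d)}{\varphi(d)}\ge\sum_{d\le z}\frac{\mu^2(d)}{\varphi(d)}\ge\log z .\qedhere$$
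\end{proof}

\section{Proposition \ref{prop:log}: Saving a logarithm over the large sieve}\label{se:log}

Put
$$\ell=\log\log Q,\quad y=(\log Q)^2,\quad z=Q^{1/\ell^2},\quad D=Q^{1/10},\quad\sigma_1=1-\frac1{\log y}.$$
Let $L_{\le z}(s,\chi)$ be the product of the Euler factors at the primes $p\le z$. By (A1) it is holomorphic and bounded for $\sigma\ge\frac12$.

\subsection{The set $\cG$}
Define
$$U(\chi)=\int_y^\infty\Big|\sum_{y<p\le\min(u,z)}a(p)\chi(p)\Big|u^{-\sigma_1}\frac{du}u,\qquad\cG=\{\chi\in\cF:U(\chi)\le1\}.$$
By \eqref{eq:ls} and (A2), the inner sum has norm $\ll\sqrt u$. So $\|U\|_2\ll y^{1/2-\sigma_1}\ll y^{-1/2}$. Hence $|\cF\setminus\cG|\ll Q^2/y$, as required.

Let $\chi\in\cG$ and $s=\sigma_1+it$. We estimate
$$\log L_{\le z}(s,\chi)=\sum_{p\le z}\sum_{k\ge1}\frac{a(p^k)\chi(p^k)}{kp^{ks}} .$$
The terms with $k\ge2$ contribute $O(1)$, since $|a(p^k)|p^{-0.9k}\le|a(p^k)|^2p^{-1.1k}+p^{-0.7k}$. The terms with $k=1$ and $p\le y$ contribute $\ll\sum_{p\le y}(1+|a(p)|^2)/p\ll\log\log y$. By partial summation the remaining terms contribute at most $|s|U(\chi)\le1+|t|$. Since $\gamma(\sigma_1+it)\ll e^{-2|t|}$, we conclude that
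\begin{equation}\label{eq:good}
\int_{\mathbb R}|\gamma(\sigma_1+it)L_{\le z}(\sigma_1+it,\chi)|^2e^{|t|}\,dt\ll\ell^C\qquad(\chi\in\cG).
\end{equation}
The same bound holds trivially with $2$ in place of $\sigma_1$.

Now write $m=db$ with $d$ $z$-smooth and $b$ $z$-rough. Split $S(x)=S_1+S_2+S_3$ according as $b\le x/D$, $x/D<b\le x$ or $b>x$.

\subsection{Integers with a large smooth part}
Let $\kappa=1/\log z$. If $M\le m<2M$ and $b\le x/D$, then $d\ge MD/x$. By Rankin's trick and Lemma \ref{le:majorant}, the sum of $r(m)$ over such $m$ is
$$\le\Big(\frac x{MD}\Big)^{2\kappa}\sum_{d\ z\text{-smooth}}r(d)d^{2\kappa}\sum_{b\le2M/d}r(b)\ll\Big(\frac x{MD}\Big)^{2\kappa}M(\log QM)^C .$$
Let $M$ run over the powers of two. By \eqref{eq:ls},
\begin{align*}
\|S_1\|_2&\ll D^{-\kappa}\sum_M\Big(\sqrt M+\frac MQ\Big)\Big(\frac xM\Big)^{\kappa}\min\Big(\Big(\frac xM\Big)^{1/2},\Big(\frac xM\Big)^2\Big)(\log QM)^C\\
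&\ll D^{-\kappa}\Big(x^{1/2+\kappa}+\frac xQ\Big)(\log Q)^C .
\end{align*}
We have $D^{-\kappa}=e^{-\ell^2/10}$ and $x\ge Q^{9/4}$. So this is $\ll x/(Q\log Q)$.

\subsection{Integers with a large rough part}
Let $B_2(s,\chi)$ and $B_3(s,\chi)$ be the sums of $\lambda(b)\chi(b)b^{-s}$ over the $z$-rough $b$ with $x/D<b\le x$ and $b>x$ respectively. Then
$$S_j=\frac1{2\pi i}\int\gamma(s)L_{\le z}(s,\chi)B_j(s,\chi)x^s\,ds,$$
where we integrate over $\sigma=\sigma_1$ for $j=2$ and over $\sigma=2$ for $j=3$. By Cauchy--Schwarz and \eqref{eq:good},
\begin{equation}\label{eq:Sj}
\|\mathbf 1_{\cG}S_j\|_2^2\ll\ell^Cx^{2\sigma}\int_{\mathbb R}\|B_j(\sigma+it)\|_2^2\,e^{-|t|}\,dt .
\end{equation}
Note that $x/D\ge Q^2z^2$. So by \eqref{eq:lsrough} and \eqref{eq:rsum}, for $u\ge x/D$ the part of $B_j(s)$ with $u<b\le2u$ has norm
$$\ll\frac{u^{1-\sigma}}{Q\log z}\Big(\frac{\log u}{\log z}\Big)^C .$$
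We sum over dyadic $u$, which costs a factor $\log y$ when $\sigma=\sigma_1$. Since $\log x/\log z\ll\ell^2$, we get $\|B_j(s)\|_2\ll x^{1-\sigma}\ell^C/(Q\log Q)$ in both cases. Inserting this in \eqref{eq:Sj} proves Proposition \ref{prop:log}.\qed

\section{Proposition \ref{prop:primes}: Placing the correction on the primes}\label{se:primes}

We begin with three lemmas. The first is the only place where the hypothesis on $\Theta$ is used.

\begin{lemma}\label{le:Z}
Let $\chi$ and $\chi'$ be primitive characters of conductors $q$ and $q'$. The series
$$Z(u,\chi\overline{\chi'})=\sum_p\chi(p)\overline{\chi'(p)}\,\frac{\log p}{p^u}$$
continues holomorphically to $\Re u>\Theta$, except for a simple pole of residue $1$ at $u=1$ when $\chi=\chi'$. For $\Re u\ge1+\beta-b_2$ and $|u-1|\ge\eta$ it is $\ll\log(qq'(2+|\Im u|))$.
\end{lemma}
\begin{proof}
We may assume $\Re u\le2$. Let $\psi$ be the primitive character inducing $\chi\overline{\chi'}$, and let $\mathcal L=\log(qq'(2+|\Im u|))$. The function $Z(u,\chi\overline{\chi'})+\frac{L'}L(u,\psi)$ involves only higher prime powers and primes dividing $qq'$. So it is holomorphic for $\Re u>\frac12$, and it is $O(\mathcal L)$ in the stated region.

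In that region $\frac{L'}L(u,\psi)=\sum_\varrho(u-\varrho)^{-1}+O(\mathcal L)$, where $\varrho$ runs over the $O(\mathcal L)$ zeros within distance $1$ of $u$ \cite[Proposition 5.7]{IK04}. Each term is $O(1)$, because $1+\beta-b_2>\Theta$.
\end{proof}

\begin{lemma}\label{le:signs}
There are signs $\xi_p=\pm1$ with the following property. Put $a_0(p)=\xi_p(1-1/\log p)$ for $p>100$ and $a_0(p)=0$ otherwise. Then for every $\chi$ the series
$$P_0(s,\chi)=\sum_pa_0(p)\chi(p)p^{-s}$$
converges for $\sigma>\frac12$, and it is $\ll\sqrt{\log\fc}$ for $\sigma\ge\beta$.
\end{lemma}
\begin{proof}
Choose the signs independently and uniformly. Let $x\ge2$ and $v$ be integers, let $\chi$ have modulus $q$, and put $H=xq(2+|v|)$. By Hoeffding's inequality, the bound
$$\Big|\sum_{p\le x}a_0(p)\chi(p)p^{-iv}\Big|\le\sqrt{40x\log H}$$
fails with probability at most $4H^{-10}$. These probabilities sum to less than $1$. So some choice of signs satisfies all the bounds. Now apply partial summation with $v=\lfloor t\rfloor$.
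\end{proof}

\begin{lemma}\label{le:local}
For $a\in\mathbb C$ write
$$f_a(X)=1-aX+(-1)^n(X^n-\bar aX^{n-1})=\prod_{j=1}^n(1-\alpha_jX).$$
Then $\sum_j\alpha_j=a$ and $\prod_j\alpha_j=1$. If $|a|<1$ then $|\alpha_j|=1$ for all $j$. If $|a|\ge1$ then $|\alpha_j|\le3|a|$ for all $j$.
\end{lemma}
\begin{proof}
The first two claims follow by comparing coefficients. Each $\alpha=\alpha_j$ satisfies
$$|\alpha|^{n-1}|\alpha-a|=|1-\bar a\alpha|.$$
We also have $|\alpha-a|^2-|1-\bar a\alpha|^2=(|\alpha|^2-1)(1-|a|^2)$. For $|a|<1$ these two identities force $|\alpha|=1$. For $|a|\ge1$ and $|\alpha|>3|a|$, the left side of the first identity is at least $2|a||\alpha|$, which exceeds the right side.
\end{proof}

\subsection{The Euler product}
For $h\in\cB$ define
\begin{equation}\label{eq:ah}
a_h(p)=\log p\sum_{\chi\in\cX}\overline{\chi(p)}\,\frac1{2\pi i}\int_{(b_1)}h_\chi(w)p^{w-1}\,dw .
\end{equation}
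There are at most $q$ characters of conductor $q$. Hence
\begin{equation}\label{eq:conv}
\sum_{\chi\in\cX}\int_{\mathbb R}\fc^{-2-\eta}\log\fc\,dt\ll1,
\end{equation}
and so
\begin{equation}\label{eq:ahbound}
a_h(p)\ll\|h\|_{\cB}\,p^{b_1-1}\log p\ll\|h\|_{\cB}\,\frac{p^\theta}{\log p}.
\end{equation}
Take $\delta$ so small that $|a_h(p)|\le p^\theta/(20\log p)$ whenever $\|h\|_{\cB}\le\delta$. Put
$$a(p)=a_0(p)+a_h(p),\qquad L_h(s,\chi)=\prod_pf_{a(p)}\big(\chi(p)p^{-s}\big)^{-1}.$$
For $p>100$ we have $|a(p)|\le p^\theta$. For $p\le100$ we have $|a(p)|\le p^\theta/10<1$. If $\theta=0$ then $|a(p)|<1$ for all $p$. Since $3p^\theta\le p^{0.49}$ for $p>100$, Lemma \ref{le:local} gives part (1) with $\vartheta=0.49$.

\subsection{Continuation of the logarithm}
For large $\sigma$ write
$$\log L_h=P_0+P_h+R_h,\qquad P_h(s,\chi)=\sum_pa_h(p)\chi(p)p^{-s}.$$
Here $R_h$ is the sum over $p$ of $-\log f_{a}(X)-aX$, evaluated at $a=a(p)$ and $X=\chi(p)p^{-s}$.

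For $\sigma\ge\beta$ we have $|aX|\le\frac1{10}$ and $|f_a(X)-1|\le\frac14$. So the $p$-th term of $R_h$ is $\ll p^{2\theta-2\beta}$, and its derivatives in $a$ and $\bar a$ are $\ll p^{\theta-2\beta}$. Recall that $\beta-\theta>\frac12$. Using \eqref{eq:ahbound}, we see that $R_h$ is regular for $\sigma\ge\beta$, with
\begin{equation}\label{eq:R}
R_h\ll1,\qquad R_h-R_{h'}\ll\|h-h'\|_{\cB}.
\end{equation}
By \eqref{eq:ahbound}, the series $P_h$ converges absolutely for $\sigma>b_1$, and it is $O(1)$ for $\sigma\ge b_1+\eta$. Together with Lemma \ref{le:signs}, this gives the first two assertions of part (2).

For $j=1,2$ let
$$I_j(s,\chi)=\sum_{\chi'\in\cX}\frac1{2\pi i}\int_{(b_j)}h_{\chi'}(w)Z(1+s-w,\chi\overline{\chi'})\,dw .$$
Inserting \eqref{eq:ah} in $P_h$ shows that $P_h=I_1$ for $\sigma>b_1$. By Lemma \ref{le:Z} and \eqref{eq:conv}, the function $I_2$ is continuous on $\beta\le\sigma<b_2$ and holomorphic in the interior. For $\sigma\le b_2-\eta$ it is $\ll\|h\|_{\cB}\log\fc$.

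Let $b_1<\sigma<b_2$ and move the contour from $b_1$ to $b_2$. We cross a single pole, at $w=s$ in the term $\chi'=\chi$, with residue $-h_\chi(s)$. Hence
\begin{equation}\label{eq:jump}
P_h(s,\chi)=I_2(s,\chi)+h_\chi(s).
\end{equation}
This identity extends $I_2$ continuously to $\sigma=b_2$. It also shows that $I_2\ll\|h\|_{\cB}$ for $b_2-\eta\le\sigma\le b_2$. Thus $I_2\ll\|h\|_{\cB}\log\fc$ on the whole strip $\beta\le\sigma\le b_2$.

Now define
$$E_h=P_0+I_2+R_h .$$
Then \eqref{eq:jump} completes the proof of part (2). The function $I_2$ is linear in $h$. So after decreasing $\delta$, part (3) follows from the bound for $I_2$, Lemma \ref{le:signs} and \eqref{eq:R}.

\subsection{The mean square of the coefficients}
Assume the hypothesis of part (4). We use the dual form of the large sieve: if $\chi$ runs over primitive characters of conductor at most $R$, then
$$\sum_{m\le2x}\Big|\sum_\chi c_\chi\overline{\chi(m)}\Big|^2\ll(x+R^2)\sum_\chi|c_\chi|^2 .$$
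We estimate the $\ell^2$-norm of $a_h(p)/\log p$ over $x\le p<2x$, applying Minkowski's inequality to the integral in \eqref{eq:ah}.

For the characters with $q\le\sqrt x$ we move the contour to $\Re w=b_0$. They contribute
$$\ll x^{b_0-1}\sqrt x\int_{\mathbb R}\Big(\sum_\chi\fc^{-2-2\eta}\Big)^{1/2}dt\ll x^{b_0-1/2}.$$
For the characters with $R<q\le2R$, where $R\ge\sqrt x$, we stay on $\Re w=b_1$. They contribute
$$\ll x^{b_1-1}R\,(R^2\cdot R^{-4-2\eta})^{1/2}=x^{b_1-1}R^{-\eta}.$$
Summing over dyadic $R$ and using $b_1-1<\frac14$, we obtain
$$\sum_{x\le p<2x}|a_h(p)|^2\ll(x^{2b_0-1}+x^{1/2})(\log x)^2 .$$
This saves a power of $x$ because $b_0<1$. It is here that the abscissa $1-\frac2n$ appears. Since $|a_0(p)|\to1$, the prime number theorem gives
$$\sum_{p\le x}|a(p)|^2\log p=(1+o(1))x.$$

Finally fix $\theta'$ with $\theta<\theta'<\frac14$. By Lemma \ref{le:local} we have $|\alpha_j(p)|\le p^{\theta'}$ for all but finitely many $p$. So the prime powers $p^k\le x$ with $k\ge2$ contribute $\ll x^{1/2+2\theta'}(\log x)^2+x^{0.98}=o(x)$. This proves part (4).\qed

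\section{Proposition \ref{prop:fe}: Imposing the functional equation and the zero}\label{se:fe}

\subsection{The construction}
Put $F(s)=\gamma(s,\chi)e^{E(s)}$. For $\sigma\ne\beta$ let
$$J(s)=\frac1{2\pi i}\int_{(\beta)}F(w)\,\frac{e^{(w-s)^2}}{w-s}\,dw .$$
Define $\Phi=J$ for $\sigma<\beta$, and $\Phi=F+J$ for $\beta<\sigma\le b_2$. By Cauchy's theorem, for $\sigma<\beta+\eta$ both expressions equal the same integral taken over $\Re w=\beta+\eta$. So $\Phi$ is regular and bounded on $1-b_2\le\sigma\le b_2$. The function
$$\Lambda_0(s)=\Phi(s)+\varepsilon_\chi\overline{\Phi(1-\bar s)}$$
satisfies the functional equation, because $|\varepsilon_\chi|=1$.

To create the zero, let
$$g(s)=\begin{cases}\dfrac{s-1+\bar s_0}{2\sigma_0-1}\,e^{(s-s_0)^2}&\text{if }\sigma_0>\frac12,\\[2mm] \frac12e^{(s-s_0)^2}&\text{if }\sigma_0=\frac12,\end{cases}$$
and define
$$\Lambda_E(s)=\Lambda_0(s)-\Lambda_0(s_0)g(s)-\varepsilon_\chi\overline{\Lambda_0(s_0)g(1-\bar s)} .$$
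This function is again regular and bounded, and it satisfies the functional equation. If $\sigma_0>\frac12$, then $g(s_0)=1$ and $g(1-\bar s_0)=0$. If $\sigma_0=\frac12$, then $1-\bar s_0=s_0$ and $\Lambda_0(s_0)=\varepsilon_\chi\overline{\Lambda_0(s_0)}$. In both cases $\Lambda_E(s_0)=0$.

\subsection{The estimates}
For $\beta+\eta\le\sigma\le b_2$ we have $\Re(1-\bar s)<\beta-\eta$. Hence
\begin{equation}\label{eq:delta}
\Lambda_E(s)-F(s)=J(s)+\varepsilon_\chi\overline{J(1-\bar s)}-\Lambda_0(s_0)g(s)-\varepsilon_\chi\overline{\Lambda_0(s_0)g(1-\bar s)} .
\end{equation}
Since $1-\sigma_0\le\sigma_0<\beta$, we also have $\Lambda_0(s_0)=J(s_0)+\varepsilon_\chi\overline{J(1-\bar s_0)}$.

By hypothesis $e^{\pm E}\ll\fc^{\eta/3}$. With $\fc$ evaluated at height $t$, Stirling's formula gives
$$F(\beta+iv)\ll|\gamma(\beta+it,\chi)|\,\fc^{\eta/3}e^{C|v-t|}.$$
The Gaussian in $J$ absorbs the last factor. So for $|\sigma|\le2$ and $|\sigma-\beta|\ge\min(\eta,\beta-\sigma_0)$,
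$$J(s)\ll|\gamma(\beta+it,\chi)|\,\fc^{\eta/3}.$$
In particular $\Lambda_0(s_0)\ll(Nq^n)^{\beta/2}q^{\eta/3}$. Also $g(s)\ll e^{-t^2/2}$ for $|\sigma|\le2$. Therefore every term on the right of \eqref{eq:delta} is $\ll|\gamma(\beta+it,\chi)|\fc^{\eta/3}$. By Stirling's formula again,
$$\Big|\frac{\gamma(\beta+it,\chi)}{\gamma(s,\chi)}\Big|\ll(N\fc^n)^{-(\sigma-\beta)/2}.$$
Dividing \eqref{eq:delta} by $F(s)$ now gives
$$\rho_E(s)\ll(N\fc^n)^{-(\sigma-\beta)/2}\fc^{2\eta/3},$$
which implies \eqref{eq:rho}.

Finally suppose that $|E-E'|\le\kappa\log\fc$. Then
$$e^{\pm E}-e^{\pm E'}\ll\kappa\fc^{\eta/3}\log\fc.$$
The right side of \eqref{eq:delta} is $\mathbb R$-linear in $e^E$, and $\rho_E$ is its product with $e^{-E}/\gamma(s,\chi)$. We change the two factors one at a time and repeat the estimates above. This gives
$$\rho_E-\rho_{E'}\ll\kappa\,(N\fc^n)^{-(\sigma-\beta)/2}\fc^{2\eta/3}\log\fc,$$
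which completes the proof.\qed

\end{document}
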